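\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ii}{\mathrm{i}}

\title{A convexity proof of the Ge--Zhong theorems on invariant complex Finsler metrics on the classical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the theorems of X. Ge and C. Zhong, which provide explicit invariant complete K\"ahler-Berwald metrics on the classical domains of type $I$--$IV$, together with their curvatures. One directional derivative gives all the curvature formulas. One elementary fact gives all the curvature bounds: a subharmonic function of $\zeta$ which depends only on $\operatorname{Re}\zeta$ is convex. The bounds are sharp, and their proof is the same for the four types and for every invariant strongly pseudoconvex metric.
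\end{abstract}

\section{Introduction and main results}

In the view of S.-S. Chern \cite{Ch}, the quadratic form of a Riemannian metric is a restriction which geometry can do without. In several complex variables this suggests looking for holomorphic invariant metrics which are smooth and strongly pseudoconvex in the sense of \cite{AP}, but not Hermitian. Ge and Zhong \cite{GZ} found such metrics on all irreducible classical domains of rank at least two, and computed and estimated their curvatures. Their proof goes type by type. It uses a trace inequality with four parity cases, the characteristic polynomial of a Levi matrix, and a series of inequalities between power sums.

Parts of their result have since been generalized. Zhong \cite{Zh} extended the K\"ahler-Berwald property and the signs of the curvatures to general invariant metrics on these domains; his test for strong pseudoconvexity relies on the trace inequality of \cite{GZ}. The K\"ahler-Berwald property is now known on all complex symmetric spaces \cite{GeZhou,HZ,LZ} (see also \cite{Ge}). Luo and Zhong \cite{LZ} express the curvatures there by Lie brackets, as a case of their formulas for reductive homogeneous spaces. Assuming the holomorphic sectional curvature to be negative, He and Zhong \cite{HZ} relate its extreme values to those of the ratio of the metric to the Carath\'eodory metric. These results leave room for the following question.

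\medskip
\textbf{Question}\quad Is there one elementary reason for the signs and the sharp bounds of both curvatures?
\medskip

We give such a reason, and with it a proof of the main theorems of \cite{GZ} which uses none of the results just quoted.

Write $Z'$ for the transpose of $Z$, and $Z^*=\overline{Z'}$. Each type has an ambient space $\mathscr V$ with inner product $\langle V,W\rangle=\tr(VW^*)$ and norm $|\cdot|$, a constant $c$, a rank $\rho$ and vectors $e_1,\dots,e_\rho$, listed below. The $E_{ij}$ are the matrix units.
\begin{center}
\begin{tabular}{c|l|c|c|l}
type & $\mathscr V$ & $c$ & $\rho$ & $e_j$\\ \hline
$I$ & $m\times n$ matrices, $m\le n$ & $m+n$ & $m$ & $E_{jj}$\\
$II$ & symmetric $p\times p$ matrices & $p+1$ & $p$ & $E_{jj}$\\
$III$ & skew $q\times q$ matrices, $q\ge2$ & $q-1$ & $[q/2]$ & $E_{2j-1,2j}-E_{2j,2j-1}$\\
$IV$ & row vectors in $\mathbb C^N$, $N\ge3$ & $2N$ & $2$ & $\frac12(1,\pm\ii,0,\dots,0)$
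\end{tabular}
\end{center}
Put $\pmb e=e_1+\dots+e_\rho$. The domains are $\R_A=\{Z\in\mathscr V: I-ZZ^*>0\}$ for $A=I,II,III$, and
$$
\R_{IV}=\{z\in\mathbb C^N:\Delta(z)>0,\ |zz'|<1\},\qquad \Delta(z):=1+|zz'|^2-2|z|^2 .
$$
For the first three types, let $Q(Z;V)=(I-ZZ^*)^{-1}V(I-Z^*Z)^{-1}V^*$ and
\begin{gather*}
\fB_l(Z;V)=\tr\{Q(Z;V)^l\},\qquad \mathcal B_{l,1}(Z;V,W)=\tr\{Q(Z;V)^lQ(Z;W)\},\\
\mathcal S_l(Z;V,W)=\tfrac12\big[\mathcal B_{l,1}(Z;V,W)+\mathcal B_{l,1}(Z^*;V^*,W^*)\big].
\end{gather*}
The letters $K$ and $B$ denote the holomorphic sectional and bisectional curvatures, always taken along nonzero vectors. The next two theorems contain Theorems 1.1--1.3 and Theorem 1.4 of \cite{GZ}, respectively.

\begin{theorem}\label{th1}
Let $A=I,II$ or $III$, let $t\ge0$, and let $k\ge2$ be an integer. Put
$$
F_A^2(Z;V)=\frac{c}{1+t}\Big\{\fB_1(Z;V)+t\sqrt[k]{\fB_k(Z;V)}\Big\},\qquad
\kappa(d)=\frac4c\cdot\frac{1+t}{d+t\sqrt[k]{d}},
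$$
and let $(d_1,d_2)$ be $(1,m)$, $(1,p)$ or $(2,2[q/2])$ according to the type. Then:

(1) $F_A$ is an $\Aut(\R_A)$-invariant, strongly pseudoconvex, complete K\"ahler-Berwald metric;

(2) its curvatures are
\begin{align*}
K(Z;V)&=-\frac{4c}{1+t}\,\frac{\fB_2(Z;V)+t\fB_k^{\frac1k-1}(Z;V)\fB_{k+1}(Z;V)}{F_A^4(Z;V)},\\
B(Z;V,W)&=-\frac{4c}{1+t}\,\frac{\mathcal S_1(Z;V,W)+t\fB_k^{\frac1k-1}(Z;V)\mathcal S_k(Z;V,W)}{F_A^2(Z;V)F_A^2(Z;W)},
\end{align*}
where $\mathcal S_l=\mathcal B_{l,1}$ if $A=II$ or $III$;

(3) $-\kappa(d_1)\le K\le-\kappa(d_2)$, and both bounds are attained;

(4) $-4/c\le-\kappa(d_1)\le B\le0$. The value $-\kappa(d_1)$ is attained, and so is $0$ if $\rho\ge2$.
\end{theorem}

On $\R_{IV}$ the Bergman metric $\tilde r$ is the Levi form of $-N\log\Delta$. We use the two functions
\begin{equation}\label{rs}
\tilde r(z;v)=\frac{2N}{\Delta^2}\Big\{\Delta\big(|v|^2-2|vz'|^2\big)+2\big|vz^*-\overline{zz'}\,vz'\big|^2\Big\},\qquad
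\tilde s(z;v)=\frac{4N^2|vv'|^2}{\Delta^2\,\tilde r^2}.
\end{equation}

\begin{theorem}\label{th2}
Let $\phi:[0,1]\to(0,+\infty)$ be a smooth function of $s$ with
\begin{equation}\label{sn}
\phi-2s\phi'>0,\qquad \phi[\phi+2(2-3s)\phi']+4s(1-s)[\phi\phi''-(\phi')^2]>0 .
\end{equation}
Put $s(\xi)=|\xi\xi'|^2/|\xi|^4$ and $F_{IV}^2(z;v)=2N|\xi|^2\phi(s(\xi))$, where $\xi=\varPhi_*(v)$ and $\varPhi\in\Aut(\R_{IV})$ sends $z$ to $0$. Then:

(1) $F_{IV}=\sqrt{\tilde r\phi(\tilde s)}$, and this is an $\Aut(\R_{IV})$-invariant, strongly pseudoconvex, complete K\"ahler-Berwald metric;

(2) with $\phi$ and $\phi'$ evaluated at $s=s(v)$, its curvatures are
\begin{align*}
K(0;v)&=-\frac{2}{N\phi^2}\big\{\phi+(1-s)(\phi-2s\phi')\big\},\\
B(0;v,w)&=-8N\,\frac{\phi\,|v|^2|w|^2+(\phi-2s\phi')\big(|vw^*|^2-|vw'|^2\big)}{F_{IV}^2(0;v)F_{IV}^2(0;w)};
\end{align*}

(3) $-\frac{4}{N\phi(0)}\le K\le-\frac{2}{N\phi(1)}$, and both bounds are attained;

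(4) $-\frac{4}{N\phi(0)}\le B\le0$, and both bounds are attained.
\end{theorem}

\begin{remark}
In \cite{GZ} the constants in (3) and (4) are left as unevaluated maxima and minima, and (4) carries the hypothesis $\phi'\ge0$. In the arXiv version of \cite{GZ}, the terms $|vw'|^2$ and $|vw^*|^2$ in the formula for $B$ lack a factor $4N^2$, which comes from $\tilde r(0;v)=2N|v|^2$. We have restored it, as the identity $B(0;v,v)=K(0;v)$ requires.
\end{remark}

Both theorems will be read off from the following one.

\begin{theorem}\label{th3}
Let $F$ be any $\Aut(\R)$-invariant strongly pseudoconvex complex Finsler metric on one of the four domains $\R$. Let $g(v)=F^2(0;v)$, and let $dg_v$ be the real differential of $g$ at $v$. Then:

(1) $F$ is a complete K\"ahler-Berwald metric;

(2) $B(0;v,w)=-\dfrac{2\,dg_v(L_wv)}{g(v)g(w)}$, where $L_w$ is the operator \eqref{L};

(3) $-4/g(e_1)\le K\le-4/g(\pmb e)$, and both bounds are attained;

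(4) $-4/g(e_1)\le B\le0$. The lower bound is attained, and so is the upper bound if $\rho\ge2$.
\end{theorem}

Theorems \ref{th3}, \ref{th1} and \ref{th2} are proved in Subsections \ref{s32}, \ref{s33} and \ref{s34}, in that order.

\begin{remark}
Assertion (1) and the signs of the curvatures are known from the papers quoted above. Up to normalization, (2) is the bracket formula of \cite{LZ}, and the constants in (3) agree with the description in \cite{HZ}. What is offered here is the proof, above all the derivation of (3) and (4) from Proposition \ref{key}. The principle behind that proposition is the one behind Hadamard's three lines theorem. For convex norms, its last assertion is a case of Vidav's lemma on Hermitian operators \cite{Vi}. Geatti and Iannuzzi \cite{GI} study invariant plurisubharmonic functions in a related way, by restriction to a slice.
\end{remark}

\section{Complex Finsler metrics on homogeneous domains}

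We first fix the terminology, following \cite{AP,GZ}. A complex Finsler metric on a domain $D\subset\mathbb C^d$ is a function $F$ on $D\times\mathbb C^d$, smooth and positive for $v\ne0$, with $F(z;\lambda v)=|\lambda|F(z;v)$ for $\lambda\in\mathbb C$. Put $G=F^2$. Subscripts on $G$ denote derivatives, in $v$ before a semicolon and in $z$ after it. The metric is strongly pseudoconvex if $(G_{l\bar a})>0$ for $v\neq0$. Its Chern-Finsler connection is then determined by
$$
\sum_lG_{l\bar a}\varGamma^l_{;i}=G_{\bar a;i}.
$$
It is K\"ahler-Berwald if $\partial\varGamma^l_{;i}/\partial v_j$ is independent of $v$ and symmetric in $i,j$. With $\delta_{\bar j}=\partial/\partial\overline{z_j}-\sum_l\overline{\varGamma^l_{;j}}\,\partial/\partial\overline{v_l}$, the curvatures are
\begin{equation}\label{defB}
B(z;v,w)=-\frac{2}{G(z;v)G(z;w)}\sum_{i,j,l}\big(G_l\,\delta_{\bar j}\varGamma^l_{;i}\big)(z;v)\,w_i\overline{w_j},\qquad K(z;v)=B(z;v,v).
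\end{equation}
They are unchanged by holomorphic isometries and by rescaling $v$ or $w$.

The next proof combines the reduction to the origin used in \cite[Section 2.1]{GZ} with the familiar parity argument for symmetric spaces.

\begin{proposition}\label{KB}
Let $D=-D$ be a bounded homogeneous domain containing $0$. Every $\Aut(D)$-invariant strongly pseudoconvex complex Finsler metric on $D$ is complete and K\"ahler-Berwald, and satisfies
\begin{equation}\label{B0}
B(0;v,w)=-\frac{2}{G(0;v)G(0;w)}\,\frac{\partial^2G(\zeta w;v)}{\partial\zeta\,\partial\bar\zeta}\Big|_{\zeta=0}.
\end{equation}
\end{proposition}

\begin{proof}
Since $G(-z;v)=G(z;-v)=G(z;v)$, we have $G_{;i}(0;v)=0$, and so $\varGamma^l_{;i}(0;v)=0$. Given $z_0\in D$, choose $\varPhi\in\Aut(D)$ with $\varPhi(z_0)=0$, and define numbers $\gamma^l_{ij}=\gamma^l_{ji}$ by $\partial_i\partial_j\varPhi(z_0)=\sum_l\gamma^l_{ij}\,\partial_l\varPhi(z_0)$. Differentiate the identity $G(z;v)=G\big(\varPhi(z);\sum_jv_j\partial_j\varPhi(z)\big)$ at $z_0$, once in $z_i$ and once in $v_l$. Comparing the results gives
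\begin{equation}\label{hor}
G_{;i}(z_0;v)=\sum_{j,l}G_l(z_0;v)\gamma^l_{ij}v_j .
\end{equation}
Applying $\partial/\partial\overline{v_a}$, we get $\varGamma^l_{;i}(z_0;v)=\sum_j\gamma^l_{ij}v_j$. Hence $F$ is K\"ahler-Berwald, and $\delta_{\bar j}\varGamma^l_{;i}=\partial\varGamma^l_{;i}/\partial\overline{z_j}$. Now \eqref{hor} says that $G_{;i}=\sum_lG_l\varGamma^l_{;i}$ everywhere. Its $\overline{z_j}$-derivative at $z=0$ is $G_{;i\bar j}=\sum_lG_l\,\delta_{\bar j}\varGamma^l_{;i}$, which turns \eqref{defB} into \eqref{B0}.

The Bergman metric is complete, being homogeneous. By invariance and compactness of the unit sphere at $0$, $F$ lies between two positive multiples of it. So $F$ is complete. As $\gamma^l_{ij}$ does not depend on $F$, the two metrics also have the same connection and the same geodesics.
\end{proof}

\section{Invariant metrics on the irreducible classical domains}

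\subsection{The isotropy group and the operators $L_w$}

Let $\R$ be one of the four domains and $\Iso(\R)$ its isotropy group at $0$. We use three classical facts \cite{Hua,Loos}.

\begin{itemize}
\item[(a)] $\Iso(\R)$ consists of the unitary maps of $\mathscr V$ which preserve $\R$.
\item[(b)] Every $w\in\mathscr V$ can be brought by $\Iso(\R)$ to the \emph{normal form} $\sum_j\lambda_je_j$ with $\lambda_1\ge\dots\ge\lambda_\rho\ge0$.
\item[(c)] Write the Bergman metric, which is $c\fB_1$ or $\tilde r$, as $c|M(z)v|^2$ with $M(z)$ a positive definite operator on $\mathscr V$. For each $z\in\R$ there is $\varPhi_z\in\Aut(\R)$ with $\varPhi_z(z)=0$ whose differential at $z$ is $M(z)$.
\end{itemize}
The maps in (c) are the usual M\"obius transformations, and $M(z)^{-2}$ is the Bergman operator of \cite{Loos}. For the first three types
\begin{equation}\label{M}
M(Z)V=(I-ZZ^*)^{-1/2}V(I-Z^*Z)^{-1/2}.
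\end{equation}

By (c), an invariant metric is recovered from $g=G(0;\cdot)$ through
\begin{equation}\label{G}
G(z;v)=g(M(z)v).
\end{equation}
Conversely, if $g$ is $\Iso(\R)$-invariant, then \eqref{G} is $\Aut(\R)$-invariant, because $\varPhi_{\varPsi(z)}\circ\varPsi\circ\varPhi_z^{-1}\in\Iso(\R)$ for every $\varPsi\in\Aut(\R)$. Smoothness and strong pseudoconvexity pass from $g$ to $G$.

Expanding \eqref{M} and \eqref{rs} at the origin gives $M(z)=I+L_z+O(|z|^4)$, with the Hermitian operators
\begin{equation}\label{L}
\begin{aligned}
L_WV&=\tfrac12(WW^*V+VW^*W)&&\text{for types } I,II,III,\\
L_wv&=|w|^2v+(vw^*)w-(vw')\overline w&&\text{for type } IV.
\end{aligned}
\end{equation}
Each $\sigma\in\Iso(\R)$ is unitary and preserves the Bergman metric, so
\begin{equation}\label{equi}
M(\sigma z)=\sigma M(z)\sigma^{-1},\qquad L_{\sigma w}=\sigma L_w\sigma^{-1}.
\end{equation}
The following is the part of the Peirce decomposition \cite{Loos} that we need.

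\begin{proposition}\label{P}
The operators $P_j:=L_{e_j}$ commute, and for real $\theta$
$$
P_j\ge0,\qquad \sum_jP_j\le I,\qquad P_je_i=\delta_{ij}e_j,\qquad \exp(\ii\theta P_j)\in\Iso(\R).
$$
If $w=\sum_j\lambda_je_j$ with real $\lambda_j$, then $L_w=\sum_j\lambda_j^2P_j$.
\end{proposition}

\begin{proof}
For the first three types, $e_ie_j^*=0$ and $e_i^*e_j=0$ when $i\ne j$. The matrices $\pi_j=e_je_j^*$ are mutually orthogonal diagonal projections, and so are $\tilde\pi_j=e_j^*e_j$. Moreover $\tilde\pi_j=\pi_j$ for types $II$ and $III$. All assertions now follow from
$$
P_jV=\tfrac12(\pi_jV+V\tilde\pi_j),\qquad \exp(\ii\theta P_j)V=\exp(\ii\theta\pi_j/2)\,V\exp(\ii\theta\tilde\pi_j/2).
$$
For type $IV$, write $v=ae_1+be_2+\eta$ with $\eta\perp e_1,e_2$. Then
\begin{equation}\label{ab}
|v|^2=\tfrac12(|a|^2+|b|^2)+|\eta|^2,\qquad vv'=ab+\eta\eta',
\end{equation}
and \eqref{L} gives $L_wv=\lambda_1^2ae_1+\lambda_2^2be_2+\frac12(\lambda_1^2+\lambda_2^2)\eta$. This proves the algebraic assertions. The unitary map $\exp(\ii\theta P_j)$ multiplies $vv'$ by $\exp(\ii\theta)$, so it preserves $\R_{IV}$.
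\end{proof}

\subsection{The extreme values of the sectional and bisectional curvatures}\label{s32}

Let $F$ and $g$ be as in Theorem \ref{th3}. By homogeneity, $dg_v(v)=2g(v)$.

\begin{proposition}\label{key}
Let $T$ be a real linear combination of $I,P_1,\dots,P_\rho$, and let $v\ne0$. Then $h(y)=g(\exp(yT)v)$ is convex on $\mathbb R$, and therefore
\begin{equation}\label{tan}
g(\exp(T)v)\ge g(v)+dg_v(Tv).
\end{equation}
If $T\ge0$, then $h$ is nondecreasing, and therefore $dg_v(Tv)\ge0$.
\end{proposition}

\begin{proof}
The function $\zeta\mapsto g(\exp(\zeta T)v)$ is subharmonic on $\mathbb C$, since $g$ is plurisubharmonic on $\mathscr V\setminus\{0\}$. It depends only on $\operatorname{Re}\zeta$, since $\exp(\ii\theta T)\in\Iso(\R)$. Hence $h''\ge0$. If $T\ge0$, then $h$ is bounded on $(-\infty,0]$, and a convex function with this property is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
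By \eqref{G},
$$
G(\zeta w;v)=g(v)+|\zeta|^2dg_v(L_wv)+O(|\zeta|^4).
$$
So (1) and (2) follow from Proposition \ref{KB}. For the bounds we may assume, by invariance, that $z=0$ and that $w=\sum_j\lambda_je_j$ is in normal form.

Proposition \ref{P} gives $0\le L_w\le\lambda_1^2I$. Taking $T=L_w$ and $T=\lambda_1^2I-L_w$ in Proposition \ref{key}, we get
$$
0\le dg_v(L_wv)\le2\lambda_1^2g(v).
$$
For $T=I-P_1\ge0$ we have $\exp(yT)w\to\lambda_1e_1$ as $y\to-\infty$, so monotonicity gives $\lambda_1^2g(e_1)\le g(w)$. By (2), these inequalities yield $-4/g(e_1)\le B(0;v,w)\le0$. In particular $K\ge-4/g(e_1)$.

To bound $K(0;w)$ from above, we may assume by continuity that all $\lambda_j>0$, and by rescaling that $g(w)=g(\pmb e)$. Take $T=-\sum_j(\log\lambda_j)P_j$, so that $\exp(T)w=\pmb e$. Since $dg_w(P_jw)\ge0$ and $-\log\lambda\ge\frac12(1-\lambda^2)$, inequality \eqref{tan} gives
$$
0\ge dg_w(Tw)\ge\frac12\sum_j(1-\lambda_j^2)\,dg_w(P_jw)=g(w)-\frac12\,dg_w(L_ww).
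$$
By (2), this says that $K(0;w)\le-4/g(w)=-4/g(\pmb e)$.

Finally, $L_{e_1}e_1=e_1$ and $L_{\pmb e}\pmb e=\pmb e$, so $B(0;e_1,e_1)=K(0;e_1)=-4/g(e_1)$ and $K(0;\pmb e)=-4/g(\pmb e)$. If $\rho\ge2$, then $L_{e_2}e_1=0$, so $B(0;e_1,e_2)=0$.
\end{proof}

\subsection{The K\"ahler-Berwald metrics on $\R_I$, $\R_{II}$ and $\R_{III}$}\label{s33}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $b_l(V)=\tr\{(VV^*)^l\}$ and $g=\frac{c}{1+t}(b_1+t\,b_k^{1/k})$. By \eqref{M} and cyclicity of the trace, each of $\fB_l$, $\mathcal B_{l,1}$ and $\mathcal S_l$ has the same value at $(Z;V,W)$ as at $(0;M(Z)V,M(Z)W)$. In particular $F_A^2$ has the form \eqref{G}. From \eqref{L} we get $L_V^{\,l-1}V=(VV^*)^{l-1}V$, so $b_l(V)=\langle L_V^{\,l-1}V,V\rangle$. This is $\Iso(\R_A)$-invariant by \eqref{equi}. Thus $F_A$ is invariant under the full group $\Aut(\R_A)$.

The function $b_k^{1/2k}$ is a Schatten norm, and we recall the standard reason for its convexity. For a unit row vector $u$, Jensen's inequality gives $|uV|^{2k}=(uVV^*u^*)^k\le u(VV^*)^ku^*$, with equality when $u^*$ is an eigenvector of $VV^*$. Hence
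$$
b_k(V)^{1/2k}=\max\Big(\sum_j|u_jV|^{2k}\Big)^{1/2k},
$$
the maximum being over all orthonormal bases $(u_j)$. A maximum of norms is a norm, so its square $b_k^{1/k}$ is convex. As $b_1(V)=|V|^2$, the real Hessian of $g$ is positive definite at every $V\ne0$, and hence so is its Levi form. Theorem \ref{th3} now applies and gives (1).

It suffices to prove (2) at $Z=0$. We have $d(b_l)_V(X)=2l\operatorname{Re}\tr\{(VV^*)^{l-1}XV^*\}$, so
$$
d(b_l)_V(L_WV)=l\tr\{(VV^*)^lWW^*\}+l\tr\{(V^*V)^lW^*W\}=2l\,\mathcal S_l(0;V,W).
$$
Theorem \ref{th3}(2) gives the formula for $B$, and $\mathcal S_l(0;V,V)=b_{l+1}(V)$ gives the formula for $K$. For types $II$ and $III$ the two traces are equal, because $(V^*V)'=VV^*$ and $(W^*W)'=WW^*$.

Lastly, $b_l(e_1)=d_1$ and $b_l(\pmb e)=d_2$ for every $l$. So $4/g(e_1)=\kappa(d_1)\le4/c$ and $4/g(\pmb e)=\kappa(d_2)$, and Theorem \ref{th3} gives (3) and (4).
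\end{proof}

\begin{remark}
The proof shows that $F_A$ is strongly convex for every $t\ge0$. In \cite{GZ} this is noted for small $t$.
\end{remark}

\subsection{The K\"ahler-Berwald metrics on $\R_{IV}$}\label{s34}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $g(v)=2N|v|^2\phi(s(v))$. By \eqref{L} and \eqref{equi}, the function $|vv'|^2=2|v|^4-\langle L_vv,v\rangle$ is $\Iso(\R_{IV})$-invariant. Hence so are $g$ and $\Delta$. Thus $F_{IV}^2$ is well defined, has the form \eqref{G}, and is invariant.

To see that $F_{IV}^2=\tilde r\phi(\tilde s)$, we must show that $\xi=M(z)v$ satisfies $|\xi\xi'|=|vv'|/\Delta(z)$. By \eqref{equi} we may take $z=\lambda_1e_1+\lambda_2e_2$ with $0\le\lambda_j<1$. By \eqref{ab},
$$
\Delta(ae_1+be_2+\eta)=(1-|a|^2)(1-|b|^2)-2|\eta|^2+2\operatorname{Re}(\overline{ab}\,\eta\eta')+|\eta\eta'|^2 .
$$
The last two terms do not affect the Levi form of $-N\log\Delta$ where $\eta=0$. So for $v=ae_1+be_2+\eta$,
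$$
\tilde r(z;v)=\frac{N|a|^2}{(1-\lambda_1^2)^2}+\frac{N|b|^2}{(1-\lambda_2^2)^2}+\frac{2N|\eta|^2}{\Delta(z)},\qquad
\xi=\frac{ae_1}{1-\lambda_1^2}+\frac{be_2}{1-\lambda_2^2}+\frac{\eta}{\sqrt{\Delta(z)}}.
$$
As $\Delta(z)=(1-\lambda_1^2)(1-\lambda_2^2)$, \eqref{ab} gives $\xi\xi'=vv'/\Delta(z)$.

For strong pseudoconvexity, put $\psi=\log\phi$, take orthonormal vectors $v,u$, and put $\tau=|uv'|^2$. Bessel's inequality for the unit vector $\overline v$ gives $0\le\tau\le1-s$, where $s=s(v)$. We have $|v+\zeta u|^2=1+|\zeta|^2$ and
$$
s(v+\zeta u)=\frac{|vv'+2\zeta uv'+\zeta^2uu'|^2}{(1+|\zeta|^2)^2}.
$$
At $\zeta=0$, therefore, $|s_\zeta|^2=4s\tau$, $s_{\zeta\bar\zeta}=4\tau-2s$, and
$$
\frac{\partial^2\log g(v+\zeta u)}{\partial\zeta\,\partial\bar\zeta}=1-2s\psi'+4\tau(\psi'+s\psi'').
$$
This is affine in $\tau$. Its values at $\tau=0$ and $\tau=1-s$ are the two expressions in \eqref{sn}, divided by $\phi$ and $\phi^2$ respectively. So the Levi form of $\log g$ at $v$ is positive definite on $v^\perp$. Differentiating Euler's identity $\sum_iv_i\,\partial\log g/\partial v_i=1$ in $\overline v$ shows that $v$ lies in its kernel. The same identity shows that the form $|\partial\log g|^2$ is positive on $v$. The sum of the two forms, which is $1/g$ times the Levi form of $g$, is thus positive definite. Theorem \ref{th3} now applies and completes (1).

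For (2), let $v,w$ be any nonzero vectors and put $\mu=|vw^*|^2-|vw'|^2$. By \eqref{L}, the derivatives of $|v|^2$ and $vv'$ in the direction $L_wv$ are $2|v|^2|w|^2+2\mu$ and $2|w|^2vv'$. The derivative of $s$ is then $-4s\mu/|v|^2$, and
$$
dg_v(L_wv)=4N\big\{\phi\,|v|^2|w|^2+(\phi-2s\phi')\mu\big\}.
$$
Theorem \ref{th3}(2) gives the formula for $B$. For $w=v$ we have $\mu=(1-s)|v|^4$, which gives the formula for $K$.

Lastly, $g(e_1)=N\phi(0)$ and $g(\pmb e)=2N\phi(1)$, so Theorem \ref{th3} gives (3) and (4).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} M. Abate and G. Patrizio, \emph{Finsler Metrics---A Global Approach}, Lecture Notes in Math. 1591, Springer, 1994.
\bibitem{Ch} S.-S. Chern, Finsler geometry is just Riemannian geometry without the quadratic restriction, \emph{Notices Amer. Math. Soc.} 43 (1996), 959--963.
\bibitem{Ge} X. Ge, On strongly convex K\"ahler--Berwald manifolds, arXiv:2611.07752.
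\bibitem{GZ} X. Ge and C. Zhong, Geometry of holomorphic invariant strongly pseudoconvex complex Finsler metrics on the classical domains, arXiv:2211.15540.
\bibitem{GeZhou} X. Ge and X. Zhou, On strongly pseudoconvex K\"ahler--Berwald manifolds, arXiv:2611.21573.
\bibitem{GI} L. Geatti and A. Iannuzzi, Invariant plurisubharmonic functions on non-compact Hermitian symmetric spaces, arXiv:1912.03975.
\bibitem{HZ} Y. He and C. Zhong, Schwarz lemma on bounded symmetric domains endowed with holomorphic invariant K\"ahler--Berwald metrics, arXiv:2609.34435.
\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Transl. Math. Monogr. 6, Amer. Math. Soc., 1963.
\bibitem{Loos} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Mathematical Lectures, University of California, Irvine, 1977.
\bibitem{LZ} K. Luo and C. Zhong, Invariant complex Finsler metrics on reductive complex homogeneous spaces, arXiv:2611.16370.
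\bibitem{Vi} I. Vidav, Eine metrische Kennzeichnung der selbstadjungierten Operatoren, \emph{Math. Z.} 66 (1956), 121--128.
\bibitem{Zh} C. Zhong, Characterization of invariant complex Finsler metrics and Schwarz lemma on the classical domains, arXiv:2311.08729.
\end{thebibliography}

\end{document}
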